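\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathcal H^{d-1}}

\title{Higher-order singular perturbations and free-discontinuity problems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Solci proved that gradient energies of truncated-quadratic type, perturbed by a derivative of order $k\ge2$, $\Gamma$-converge to a free-discontinuity functional whose surface density is a multiple of the $k$-th root of the jump. We give a short proof of this theorem. In dimension one we use a uniform grid, Rolle's theorem and integration by parts to show that every function of bounded energy is close to an $SBV$ function whose limit energy is asymptotically no larger. Compactness and the sharp lower bound follow at once, for all $k\ge 2$ and for general integrands, with no distinction between large and small jumps. We also give a complete derivation of the higher-dimensional case.
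\end{abstract}

\section{Introduction}
In this paper we give a short proof of a theorem of Solci \cite{Solci} on the limit as $\e\to0$ of the functionals
\begin{equation}\label{Fe}
F_\e(u)=\int_\Omega\Big(\frac1\e f(\e|\nabla u|^2)+\e^{2k-1}\|\nabla^{(k)}u\|^2\Big)\,dx,\qquad u\in H^k(\Omega).
\end{equation}
Here $k\ge2$, the norm is $\|\nabla^{(k)}u\|=\sup_{|\xi|=1}|\partial_\xi^ku|$, and the model integrand is $f(z)=\min\{z,1\}$. The first term acts as a Dirichlet integral on moderate gradients, and charges only the volume of the regions where the gradient is large. The second term gives these regions a width of order $\e$. In the limit they become discontinuities.

The case $k=2$ was settled by Alicandro, Braides and Gelli \cite{ABG} in dimension one and extended to higher dimension in \cite{AG}; see also \cite{BDSe}. There, each maximal interval on which $|u'|^2>1/\e$ is replaced by a jump, and its energy is estimated using the known value of $u'$ at the endpoints. For $k\ge3$ one also needs to control $u'',\dots,u^{(k-1)}$ at the endpoints. Solci's idea is to enlarge the intervals until these derivatives are small. Her proof studies the components of $\{|u'|^2<1/\e\}$, whose number and lengths are unknown, by repeated use of interpolation inequalities. It then treats large and small jumps through different approximate optimal-profile problems, and ends with a relaxation theorem in $BV$. Braides and Fonseca \cite{BF} follow the same scheme for the Perona--Malik functional, and a simplified version applies to double-well energies \cite{BDS}; see the survey \cite{Bsurvey}. We know of no other proof for \eqref{Fe} with $k\geq3$.

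\smallskip
We keep the aim of finding endpoints with small derivatives, but we take them from a uniform grid. The components of sublevel sets then play no role. Only the measure of these sets matters, through the following estimate (Lemma \ref{flat}).

\smallskip
\noindent{\bf Lemma.} {\em If $J$ is an interval with $|J|\le1$, $w\in H^k(J)$, and $|w'|\le\delta$ on a subset of $J$ of measure $\rho>0$, then $|w'|,\dots,|w^{(k-1)}|$ are at most $C\delta\rho^{2-k}+|J|^{1/2}\|w^{(k)}\|_{L^2(J)}$ on the whole of $J$.}

\smallskip
With it we prove the following result, which is Theorem 1 of \cite{Solci} together with its extensions in Remark 2 and Section 5.1 of that paper.

\smallskip
\noindent{\bf Theorem.} {\em Let $k\ge2$ and $a,b>0$. Let $f$ be non-decreasing on $[0,+\infty)$, with $f(0)=0$, $f'(0)=a$ and $\lim_{z\to+\infty}f(z)=b$. Let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary. Then $F_\e$ $\Gamma$-converges, both in $L^1(\Omega)$ and in measure, to
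\begin{equation}\label{F}
F(u)=a\int_\Omega|\nabla u|^2\,dx+m\int_{S(u)\cap\Omega}|u^+-u^-|^{1/k}\,d\Hd,\qquad u\in GSBV(\Omega),
\end{equation}
where $m=m_k(b)$ is the strictly positive constant
\begin{multline}\label{m}
m=\min_{T>0}\min\Big\{bT+\int_0^T|v^{(k)}|^2\,dt:\ v\in H^k(0,T),\ v(0)=0,\ v(T)=1,\\
v^{(\ell)}(0)=v^{(\ell)}(T)=0\ \hbox{ for }1\le\ell\le k-1\Big\}.
\end{multline}}

The core of the proof is one-dimensional. We set $w(s)=u(\e s)$ and cut its domain into cells of small length $h$. If $w'$ is very small on a fraction $h$ of a cell, the Lemma makes $w',\dots,w^{(k-1)}$ small on the entire cell. Every other cell pays almost the full price $b$ per unit length. A maximal chain of cells of the second kind is therefore an approximate competitor for \eqref{m}. We do not correct its boundary values. An integration by parts shows that they change the admissible jump by $o(1)$ times {\em the length of the chain}. The total length of the chains is bounded by the energy, so these errors add up to $o(1)$, however many chains there are and however small their jumps. We can thus compare $F_\e$ directly with $F$.

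\smallskip
Section \ref{sec:stat} contains the one-dimensional statement and two facts about $F$. The Lemma is proved in Section \ref{sec:flat}, and the one-dimensional theorem in Section \ref{sec:proof}; up to that point the paper is self-contained. In Section \ref{sec:ext} we pass to higher dimension, using slicing and the density theorem of \cite{CFI} as suggested in \cite{Solci}. We also show there that some regularity of $\partial\Omega$ is necessary, and that the argument covers the Perona--Malik integrand of \cite{BF}.

\smallskip
The individual tools are classical. The Lemma is proved by the divided-difference argument used for sublevel set estimates of van der Corput type \cite{CCW,Rogers}; Rolle's theorem also appears in \cite{Solci}, where it serves to count intervals. The integration by parts is the usual orthogonality relation for Hermite interpolation, and the polynomial form of the optimal profile is noted in \cite{BF}. Sorting the cells of a grid into good and bad ones is a common device in free-discontinuity problems (see e.g.~\cite{bln}). Our contribution is their combination in Proposition \ref{comparison}.

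\section{Statement and preliminaries}\label{sec:stat}
Throughout, $k$, $f$, $a$, $b$ are as in the Theorem, and functionals are $+\infty$ outside their stated domains. We write $F_\e(u;A)$ and $F(u;A)$ when $\Omega$ is replaced by $A$. We denote by $[u]=u^+-u^-$ the jump of $u$, by $S(u)$ its jump set, and by $Y$ the characteristic function of $(0,+\infty)$.

Let $I=(0,L)$ be a bounded interval. A function $u$ belongs to $SBV(I)$ if
\begin{equation}\label{sbv}
u(t)=c+\int_0^tu'\,ds+\sum_{i\ge1}z_iY(t-t_i),\qquad u'\in L^1(I),\quad\sum_i|z_i|<+\infty,
\end{equation}
with distinct $t_i\in I$. In dimension one we take $SBV(I)$ as the domain of $F$, so that $F(u)=a\int_I|u'|^2\,dt+m\sum_i|z_i|^{1/k}$.

\begin{theorem}[Compactness and $\Gamma$-convergence in dimension one]\label{main}
Let $\Omega=I$.
\begin{enumerate}
\item[\rm(i)] If $\e_j\to0$ and $\sup_jF_{\e_j}(u_j)<+\infty$ then, after adding constants, a subsequence of $u_j$ converges in $L^1(I)$, and hence in measure, to some $u\in SBV(I)$ with $F(u)<+\infty$.
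\item[\rm(ii)] If $\e_j\to0$ and $u_j\to u$ in measure, then $F(u)\le\liminf_jF_{\e_j}(u_j)$.
\item[\rm(iii)] If $F(u)<+\infty$, there are $u_\e\to u$ in $L^1(I)$ with $\limsup_{\e\to0}F_\e(u_\e)\le F(u)$.
\end{enumerate}
\end{theorem}

\subsection{Compactness and semicontinuity in $SBV$}
The next lemma is a one-dimensional case of Ambrosio's theorem \cite[Theorems 4.7 and 4.8]{AFP}. We include its proof.

\begin{lemma}\label{lsc}
If $\sup_jF(v_j)<+\infty$ then, after adding constants, a subsequence of $v_j$ converges in $L^1(I)$ to some $v\in SBV(I)$ with $F(v)\le\liminf_jF(v_j)$.
\end{lemma}

\begin{proof}
We may assume that $F(v_j)$ converges. Write $v_j$ as in \eqref{sbv}, with $c=0$ and jumps $z_{j,i}$ at $t_{j,i}$, ordered so that $|z_{j,1}|\ge|z_{j,2}|\ge\cdots$. Since $m>0$ (see below), $i|z_{j,i}|^{1/k}$ is bounded. Hence $|z_{j,i}|\le Ci^{-k}$, which is summable. Along a subsequence, $v_j'\rightharpoonup g$ in $L^2(I)$, and $z_{j,i}\to z_i$, $t_{j,i}\to t_i\in\overline I$ for every $i$. By dominated convergence, $v_j$ tends in $L^1(I)$ to $v(t)=\int_0^tg\,ds+\sum_iz_iY(t-t_i)$. Some $t_i$ may coincide or lie on $\partial I$, but $|z|^{1/k}$ is subadditive. By Fatou's lemma,
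$$F(v)\le a\int_Ig^2\,dt+m\sum_i|z_i|^{1/k}\le\lim_jF(v_j).\qedhere$$
\end{proof}

\subsection{The optimal profile}
Let $V$ be the polynomial of degree $2k-1$ such that $V(0)=0$, $V(1)=1$ and $V'(t)$ is a multiple of $t^{k-1}(1-t)^{k-1}$. Its derivatives of orders $1,\dots,k-1$ vanish at $0$ and $1$. We set $\kappa=\int_0^1|V^{(k)}|^2\,dt>0$.

\begin{lemma}[Transitions with arbitrary boundary values]\label{profile}
The minimum in \eqref{m} is strictly positive, and there is $T_*>0$ such that
\begin{equation}\label{root}
m|z|^{1/k}=\min_{T>0}\big(bT+\kappa z^2T^{1-2k}\big)\quad\hbox{for }z\neq0,
\end{equation}
with minimum at $T=T_*|z|^{1/k}$. Moreover, for every $T>0$ and $w\in H^k(0,T)$ there is $z\in\R$ such that
\begin{gather}
m|z|^{1/k}\le bT+\int_0^T|w^{(k)}|^2\,dt,\label{z1}\\
|w(T)-w(0)-z|\le C\sum_{\ell=1}^{k-1}T^\ell\big(|w^{(\ell)}(0)|+|w^{(\ell)}(T)|\big),\label{z2}
\end{gather}
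where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
Let first $T=1$. Since $V^{(2k-1)}$ is constant, $k-1$ integrations by parts give
$$
\int_0^1V^{(k)}w^{(k)}\,dt=c\,\big(w(1)-w(0)\big)+\sum_{\ell=1}^{k-1}(-1)^{k-1-\ell}\Big[V^{(2k-1-\ell)}w^{(\ell)}\Big]_0^1,
$$
with $c=(-1)^{k-1}V^{(2k-1)}$. Taking $w=V$ shows that $c=\kappa$. By the Cauchy--Schwarz inequality and scaling, for every $T>0$ we obtain
\begin{equation}\label{dual}
|w(T)-w(0)|\le Z+r,\qquad Z=\Big(\frac{T^{2k-1}}\kappa\int_0^T|w^{(k)}|^2\,dt\Big)^{1/2},
\end{equation}
where $r$ is the right-hand side of \eqref{z2}.

Competitors in \eqref{m} have $r=0$. Hence the inner minimum is $bT+\kappa T^{1-2k}$, attained by $V(t/T)$. This function of $T$ has a positive minimum at some $T_*>0$, and \eqref{root} follows on replacing $T$ by $T|z|^{1/k}$.

Finally, let $z$ be the point of $[-Z,Z]$ closest to $w(T)-w(0)$. Then \eqref{dual} gives \eqref{z2}. Since $\kappa z^2T^{1-2k}\le\int_0^T|w^{(k)}|^2\,dt$, \eqref{root} gives \eqref{z1}.
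\end{proof}

\section{Higher-order derivatives on `flat' intervals}\label{sec:flat}

\begin{lemma}[Sublevel set estimate]\label{flat}
Let $J$ be a compact interval with $|J|\le1$ and let $w\in H^k(J)$. Suppose that $E=\{t\in J:|w'(t)|\le\delta\}$ has measure at least $\rho>0$. Then, with $C$ depending only on $k$,
$$
\max_J|w^{(\ell)}|\le C\delta\rho^{2-k}+|J|^{1/2}\|w^{(k)}\|_{L^2(J)}\qquad\hbox{for }1\le\ell\le k-1.
$$
\end{lemma}

\begin{proof}
Let $t_1=\min E$ and $t_{i+1}=\min\{t\in E:t\ge t_i+\rho/k\}$. Fewer than $k$ intervals of length $\rho/k$ cannot cover $E$, so $t_1,\dots,t_{k-1}$ are well defined. Fix $\ell\le k-1$, and subtract from $w'$ its Lagrange interpolation polynomial at $t_1,\dots,t_\ell$. The difference has $\ell$ zeros, so by Rolle's theorem its derivative of order $\ell-1$ vanishes at some $\xi\in J$. That is,
$$
w^{(\ell)}(\xi)=(\ell-1)!\sum_{i=1}^\ell\frac{w'(t_i)}{\prod_{j\le\ell,\,j\ne i}(t_i-t_j)}.
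$$
Thus $|w^{(\ell)}(\xi)|\le C\delta\rho^{1-\ell}\le C\delta\rho^{2-k}$, and
$$
\max_J|w^{(\ell)}|\le C\delta\rho^{2-k}+\int_J|w^{(\ell+1)}|\,dt .
$$
For $\ell=k-1$ the claim follows by the Cauchy--Schwarz inequality. For smaller $\ell$ it follows by downward induction, since $|J|\le1$.
\end{proof}

\section{Proof of the one-dimensional theorem}\label{sec:proof}

\subsection{Comparison with the limit functional}
We set $h=h_\e=\e^{1/(8k)}$, so that $h\to0$ and $h^{4k}/\e\to+\infty$. By the assumptions on $f$ there are numbers $\theta=\theta_\e\le1$, with $\theta_\e\to1$, such that
\begin{equation}\label{theta}
f(z)\ge\theta az\quad\hbox{for }0\le z\le h^{1/4},\qquad\qquad(1-h)f(h^{4k}/\e)\ge\theta b .
\end{equation}

\begin{proposition}[Comparison]\label{comparison}
For every $\Lambda>0$ there are $\e_0,C>0$ with the following property. If $\e<\e_0$ and $u\in H^k(I)$ satisfies $F_\e(u)\le\Lambda$, then there is $v\in SBV(I)$ such that
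$$
\theta_\e F(v)\le F_\e(u)\qquad\hbox{and}\qquad\|u-v\|_{L^1(I)}\le Ch_\e^{1/4}.
$$
\end{proposition}

\begin{proof}
Constants depend only on $k,f,L,\Lambda$. We take $\e$ so small that $h\le\frac12\le\theta$ and $\e\le L$. Let $w(s)=u(\e s)$ on $K=[0,L/\e]$, and for $A\subset K$ let
$$
\mathcal E(A)=\int_A\Big(f\big(|w'|^2/\e\big)+|w^{(k)}|^2\Big)\,ds .
$$
Then $\mathcal E(K)=F_\e(u)\le\Lambda$.

\smallskip
\noindent{\em Step 1: flat and steep cells.} Divide $K$ into closed intervals, called cells, with lengths between $h$ and $2h$. A cell $J$ is {\em flat} if $|w'|\le h^{2k}$ on a subset of $J$ of measure at least $h|J|$, and {\em steep} otherwise. Lemma \ref{flat} with $\delta=h^{2k}$ and $\rho=h^2$ gives
\begin{equation}\label{small}
|w^{(\ell)}|\le Ch^4+(2h\Lambda)^{1/2}\le Ch^{1/2}\quad\hbox{on flat cells, for }1\le\ell\le k-1.
\end{equation}
On a steep cell, \eqref{theta} gives $\int_Jf(|w'|^2/\e)\,ds\ge\theta b|J|$. Let $R$ be the union of the steep cells, and let $R_i=[\sigma_i,\sigma_i+T_i]$ be its connected components. Then
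\begin{equation}\label{steep}
\theta\Big(bT_i+\int_{R_i}|w^{(k)}|^2\,ds\Big)\le\mathcal E(R_i),\qquad\hbox{so that}\quad|R|=\sum_iT_i\le CF_\e(u)\le C.
\end{equation}
An endpoint of $R_i$ that is not an endpoint of $K$ belongs to a flat cell. For small $\e$ we have $|R|<|K|$, so each $R_i$ has at least one such endpoint. Taylor's formula at that point, with \eqref{small} and \eqref{steep}, gives
\begin{equation}\label{lip}
|w'|\le C\quad\hbox{on }R.
\end{equation}

\noindent{\em Step 2: the jumps.} Call $R_i$ {\em interior} if it contains no endpoint of $K$. In that case \eqref{small} holds at both its endpoints. By Lemma \ref{profile} and \eqref{steep}, there is $z_i$ such that
\begin{equation}\label{jumps}
\theta m|z_i|^{1/k}\le\mathcal E(R_i),\qquad\Big|\int_{R_i}w'\,ds-z_i\Big|\le Ch^{1/2}T_i .
\end{equation}
Here we used that $T_i\le C$, so that $T_i^\ell\le CT_i$ for $1\le \ell\le k-1$.

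\smallskip
\noindent{\em Step 3: the gradient.} Split $K\setminus R$ into the set $G$ where $|w'|^2/\e\le h^{1/4}$ and the remaining set $B$. On $B$ we have $f(|w'|^2/\e)\ge\theta ah^{1/4}$ by \eqref{theta}, while $|w'|\le Ch^{1/2}$ by \eqref{small}. Using \eqref{theta} also on $G$, we get
\begin{equation}\label{bulk}
\frac{\theta a}\e\int_G|w'|^2\,ds\le\mathcal E(G),\qquad\int_B|w'|\,ds\le Ch^{1/4}\mathcal E(B).
\end{equation}

\noindent{\em Step 4: conclusion.} Fix $s_0\in K\setminus R$. Let $\widetilde w$ be the $SBV$ function with $\widetilde w(s_0)=w(s_0)$, with $\widetilde w'=w'\chi_G$, and with a jump $z_i$ at $\sigma_i$ for each interior $R_i$. Set $v(t)=\widetilde w(t/\e)$. The first inequalities in \eqref{jumps} and \eqref{bulk} give
$$
\theta F(v)=\frac{\theta a}\e\int_G|w'|^2\,ds+\theta m\sum_i|z_i|^{1/k}\le\mathcal E(G)+\mathcal E(R)\le F_\e(u).
$$
If $s\in K\setminus R$, the interval between $s_0$ and $s$ meets $R$ in a union of interior components. The second inequalities in \eqref{jumps} and \eqref{bulk} then give
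$$
|w(s)-\widetilde w(s)|\le\int_B|w'|\,ds+Ch^{1/2}\sum_iT_i\le Ch^{1/4}.
$$
By \eqref{steep}--\eqref{bulk} the total variation of $w-\widetilde w$ is at most $C$, so $|w-\widetilde w|\le C$ on $R$. Scaling back, $\|u-v\|_{L^1(I)}\le Ch^{1/4}+C\e|R|\le Ch^{1/4}$.
\end{proof}

\subsection{Compactness and lower bound}
\begin{proof}[Proof of Theorem {\rm\ref{main}(i)} and {\rm(ii)}]
In (ii) we may assume that $F_{\e_j}(u_j)$ is bounded and converges. In both cases, Proposition \ref{comparison} provides $v_j$ with $\theta_{\e_j}F(v_j)\le F_{\e_j}(u_j)$ and $u_j-v_j\to0$ in $L^1(I)$. By Lemma \ref{lsc} there are constants $c_j$ such that, along a subsequence, $u_j-c_j\to v$ in $L^1(I)$, with $F(v)\le\liminf_jF_{\e_j}(u_j)$. This proves (i). If $u_j\to u$ in measure, then $u-v$ is constant, and (ii) follows.
\end{proof}

\subsection{Upper bound}
We insert the optimal profile at each jump, as usual, in a form that works in every dimension. A function $u$ on $\R^d$ is called {\em piecewise polynomial} if there are distinct hyperplanes $\Pi_1,\dots,\Pi_N$ (points, if $d=1$) such that $u$ is a polynomial on each component of $\R^d\setminus\bigcup_i\Pi_i$. We denote by $F''$ the $\Gamma$-$\limsup$ of $F_\e$ in $L^1(\Omega)$, which is lower semicontinuous.

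\begin{proposition}[Upper bound for piecewise polynomials]\label{upper}
If $\Omega\subset\R^d$ is bounded and open and $u$ is piecewise polynomial, then $F''(u)\le F(u;\overline\Omega)$.
\end{proposition}

\begin{proof}
Let $\nu_i$ be a unit normal to $\Pi_i$, and write $x=y_i(x)+r_i(x)\nu_i$ with $y_i(x)\in\Pi_i$. The characteristic function of each component is a product of factors $Y(r_i)$ and $1-Y(r_i)$. Hence $u=P(x,Y(r_1),\dots,Y(r_N))$ almost everywhere, for some polynomial $P$.

Redefine $V$ as $0$ on $(-\infty,0)$ and $1$ on $(1,+\infty)$, so that $V\in W^{k,\infty}(\R)$. Given smooth functions $\tau_i\colon\Pi_i\to(0,+\infty)$, set
$$
u_\e=P\big(x,V(\phi_1),\dots,V(\phi_N)\big),\qquad\phi_i=\frac{r_i}{\e\,\tau_i(y_i)} .
$$
On $\Omega$ the derivatives of $\phi_i$ of order at most $k$ are $O(1/\e)$. Thus $u_\e\in H^k(\Omega)$, with $|u_\e|\le C$ and $\|\nabla^{(k)}u_\e\|\le C\e^{-k}$. Outside the layers $A_i=\{x\in\Omega:0<\phi_i<1\}$, which have measure $O(\e)$, we have $u_\e=u$. Hence $u_\e\to u$ in $L^1(\Omega)$, and the energy outside the layers tends to $a\int_\Omega|\nabla u|^2\,dx$.

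In $A_i$ we use the coordinates $x_\e=y+\e\tau_i(y)s\nu_i$, with $y\in\Pi_i$ and $s\in(0,1)$. Since $f\le b$,
$$
F_\e(u_\e;A_i)\le\int_{\Pi_i}\int_0^1\chi_\Omega(x_\e)\Big(b+\e^{2k}\|\nabla^{(k)}u_\e(x_\e)\|^2\Big)\tau_i(y)\,ds\,d\Hd(y).
$$
Almost every $y\in\Pi_i$ lies on no other hyperplane. Near such a point, for small $\e$, we have $u_\e=p^-+(p^+-p^-)V(\phi_i)$, where $p^\pm$ are the polynomials on the two sides of $\Pi_i$. Since $\e\nabla\phi_i(x_\e)\to\nu_i/\tau_i(y)$, the chain rule gives
$$
\e^k\nabla^{(k)}u_\e(x_\e)\to[u](y)\,\tau_i(y)^{-k}\,V^{(k)}(s)\,\nu_i^{\otimes k}.
$$
The integrands are uniformly bounded and supported in a fixed bounded set, and $\|\nu_i^{\otimes k}\|=1$. Therefore
$$
F''(u)\le a\int_\Omega|\nabla u|^2\,dx+\sum_i\int_{\Pi_i\cap\overline\Omega}\big(b\tau_i+\kappa[u]^2\tau_i^{1-2k}\big)\,d\Hd .
$$
Fix $\eta>0$ and let $\tau_i$ run through mollifications of $T_*(|[u]|+\eta)^{1/k}$. The last integrand converges boundedly almost everywhere, and by \eqref{root} its limit is at most $m(|[u]|+\eta)^{1/k}$. Letting $\eta\to0$ gives the claim.
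\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(iii)}]
In \eqref{sbv}, keep the first $j$ jumps and replace $u'$ by polynomials converging to it in $L^2(I)$. This gives piecewise polynomial functions $u_j\to u$ in $L^1(I)$ with $F(u_j;\overline I)\to F(u)$. Hence $F''(u)\le\liminf_jF''(u_j)\le F(u)$.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{The higher-dimensional case}
Let $u^M=\max\{-M,\min\{u,M\}\}$. Recall that $u\in GSBV(\Omega)$ if $u^M\in SBV_{\rm loc}(\Omega)$ for every $M$; in that case $F(u^M)$ increases to $F(u)$. Since $|z|\le(2M)^{1-1/k}|z|^{1/k}$ for $|z|\le2M$, we have
\begin{equation}\label{tv}
|Du^M|(A)\le|A|+C_MF(u^M;A)\quad\hbox{for open }A\subset\Omega.
\end{equation}
On an interval the variation of $u^M$ is bounded in terms of $F(u)$ alone, so $GSBV$ functions of finite energy belong to $SBV$. Thus Theorem \ref{main} gives the case $d=1$ of the Theorem.

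For a unit vector $\xi$ and $y\in\xi^\perp$, we set $A_{\xi,y}=\{t:y+t\xi\in A\}$ and $u_{\xi,y}(t)=u(y+t\xi)$. We use four known results, none of which involves $F_\e$.

\begin{enumerate}
\item[(A)] {\em Slicing} \cite[Section 3.11]{AFP}. Let $v\in L^\infty(\Omega)$. Suppose that, for every $\xi$, almost every $v_{\xi,y}$ is in $SBV(\Omega_{\xi,y})$ and $\int_{\xi^\perp}|Dv_{\xi,y}|(\Omega_{\xi,y})\,dy<+\infty$. Then $v\in SBV(\Omega)$ and, for open $A\subset\Omega$,
$$
\int_{\xi^\perp}F(v_{\xi,y};A_{\xi,y})\,dy=a\int_A|\nabla v\cdot\xi|^2\,dx+m\int_{S(v)\cap A}|[v]|^{1/k}|\nu_v\cdot\xi|\,d\Hd,
$$
where $\nu_v$ is the normal to $S(v)$.

\item[(B)] {\em Supremum of measures} \cite[Section 1.1]{bln}. Let $\mu$ be an increasing function of the open subsets of $\Omega$, superadditive on disjoint sets. Let $\lambda$ be a finite positive Borel measure and $g_n\ge0$ a sequence of Borel functions. If $\mu(A)\ge\int_Ag_n\,d\lambda$ for all $A$ and $n$, then $\mu(\Omega)\ge\int_\Omega\sup_ng_n\,d\lambda$.

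\item[(C)] {\em Semicontinuity} (\cite[Theorem 4.7]{AFP}, applied to truncations). If $A$ is bounded and open, $F(\cdot\,;A)$ is $L^1$-lower semicontinuous on $SBV(A)$.

\item[(D)] {\em Density} \cite[Theorem 1.1 and Corollary 2.1]{CFI}. Let $D$ be a ball and let $u\in SBV(D)$ with $F(u;D)<+\infty$. There are $u_j\to u$ in $L^1(D)$ with $F(u_j;D)\to F(u;D)$, such that each $u_j$ is affine inside the simplices of a locally finite decomposition of $\R^d$. In particular, $u_j$ is the restriction to $D$ of a piecewise polynomial function.
\end{enumerate}

\begin{proof}[Proof of the Theorem for $d\ge2$]
{\em Lower bound.} Let $u_\e\to u$ in measure. Passing to a sequence, we may assume that $F_\e(u_\e)$ is bounded and converges, and that $u_\e\to u$ almost everywhere. Set $\mu(A)=\liminf_\e F_\e(u_\e;A)$. By Fubini's theorem, the monotonicity of $f$ and the choice of the norm,
$$
F_\e(u_\e;A)\ge\int_{\xi^\perp}F_\e\big((u_\e)_{\xi,y};A_{\xi,y}\big)\,dy .
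$$
We apply Fatou's lemma, and Theorem \ref{main}(ii) on each component of $A_{\xi,y}$. Since truncation does not increase $F$, we get
$$
\mu(A)\ge\int_{\xi^\perp}F\big(u^M_{\xi,y};A_{\xi,y}\big)\,dy .
$$
By \eqref{tv} on the sections, (A) applies to $v=u^M$. Choosing $\xi$ in a basis shows that the measure $\lambda=\mathcal L^d+|[v]|^{1/k}\Hd|_{S(v)}$ is finite on $\Omega$. Now (B), with $\xi$ running through a dense sequence of directions, gives $\mu(\Omega)\ge F(u^M)$. Hence $u\in GSBV(\Omega)$ and, letting $M\to+\infty$, $\mu(\Omega)\ge F(u)$.

\smallskip
{\em Upper bound.} Let $F(u)<+\infty$. The truncations $u^M$ converge to $u$ in measure, and in $L^1$ if $u\in L^1(\Omega)$. It therefore suffices to prove $F''(u)\le F(u)$ for bounded $u$, which belongs to $SBV(\Omega)$ by \eqref{tv}.

Locally $\partial\Omega$ is a Lipschitz graph $x_d=\gamma(x')$. We extend $u$ across it by the bi-Lipschitz reflection $(x',x_d)\mapsto(x',2\gamma(x')-x_d)$, and glue the local extensions with a smooth partition of unity. Since $u$ is bounded and $|z|^{1/k}$ is subadditive, this gives an $SBV$ extension to a ball $D\supset\overline\Omega$ with $F(u;D)<+\infty$. Its two traces on $\partial\Omega$ agree, so $F(u;\partial\Omega)=0$. Take $u_j$ as in (D). By Proposition \ref{upper} and (C),
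\begin{align*}
F''(u)\le\liminf_jF(u_j;\overline\Omega)&\le\lim_jF(u_j;D)-\liminf_jF(u_j;D\setminus\overline\Omega)\\
&\le F(u;D)-F(u;D\setminus\overline\Omega)=F(u;\Omega).\qedhere
\end{align*}
\end{proof}

\subsection{Further remarks}
The first two remarks use a by-product of Proposition \ref{comparison}. Under its hypotheses, adding the integrals of $|w'|$ over $G$, $B$ and $R$ and using \eqref{steep}, \eqref{lip} and \eqref{bulk}, we obtain
\begin{equation}\label{w11}
\int_I|u'|\,dt\le C\sqrt{F_\e(u)} .
\end{equation}

\begin{remark}[Regularity of the boundary]\rm
The Lipschitz assumption is made in \cite[Remark 2]{Solci}, although it is not repeated in the introduction of that paper. Our lower bound does not use it, but the Theorem fails for general bounded open sets.

Let $\mathcal C\subset(-1,1)$ be compact and nowhere dense, with measure $2-\eta$. Let $\Omega=(-1,1)^2\setminus(\mathcal C\times\{0\})$ and $u=Y(x_2)$, so that $F(u)=m\eta$. A function in $H^k(\Omega)$ is continuous up to the boundary in each half of the square. Its two traces on $\{x_2=0\}$ agree on a dense set, hence everywhere. So if $u_\e\to u$ almost everywhere, then $\liminf_\e\int_{-1}^1|\partial_2u_\e|\,dx_2\ge1$ for almost every $x_1$. We apply \eqref{w11} with $\Lambda=1$ to both halves of each vertical segment. Fatou's lemma gives $\liminf_\e F_\e(u_\e)\ge c$, with $c>0$ independent of $\eta$. For small $\eta$ this exceeds $F(u)$.
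\end{remark}

\begin{remark}[The $L^2$ setting]\rm
The Theorem also holds in the $L^2$-topology considered in \cite[Remark 2]{Solci}. Indeed, the sequences built in Proposition \ref{upper} are uniformly bounded, and the functions in (D) remain piecewise affine when truncated at $\|u\|_\infty$.

Moreover, a sequence $u_\e$ that is bounded in $L^2(\Omega)$ and has bounded energy is precompact in $L^1(\Omega)$. In a coordinate cube $Q\subset\Omega$, the sections in direction $e_i$ with energy above $\Lambda$ fill a set of measure at most $C/\Lambda$. We use the $L^2$ bound on that set and \eqref{w11} on the other sections. For $\e<\e_0(\Lambda)$ this gives
$$
\int_{Q\cap(Q-te_i)}|u_\e(x+te_i)-u_\e(x)|\,dx\le C_\Lambda|t|+C\Lambda^{-1/2},
$$
and the Fr\'echet--Kolmogorov criterion applies.
\end{remark}

\begin{remark}[The Perona--Malik integrand]\rm
Proposition \ref{comparison} uses only the monotonicity of $f$ and \eqref{theta}, so $f$ may depend on $\e$. For $f_\e(z)=\log(1+|\log\e|z)/|\log\e|$, condition \eqref{theta} holds with $a=b=1$ and $h=|\log\e|^{-8}$. In Proposition \ref{upper} one uses $f_\e(z)\le z$ outside the layers, and $f_\e(\e|\nabla u_\e|^2)\le f_\e(C/\e)\to1$ inside them. The same proof thus gives, on Lipschitz domains, the $\Gamma$-limit found by Braides and Fonseca \cite{BF}.
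\end{remark}

\begin{thebibliography}{99}

\bibitem{ABG}
R.~Alicandro, A.~Braides, and M.~S. Gelli.
\newblock Free-discontinuity problems generated by singular perturbation.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 128(6):1115--1129, 1998.

\bibitem{AG}
R.~Alicandro and M.~S. Gelli.
\newblock Free discontinuity problems generated by singular perturbation: the $n$-dimensional case.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 130(3):449--469, 2000.

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara.
\newblock {\em Functions of Bounded Variation and Free Discontinuity Problems}.
\newblock Oxford University Press, Oxford, 2000.

\bibitem{BDSe}
G.~Bouchitt\'e, C.~Dubs, and P.~Seppecher.
\newblock Regular approximation of free-discontinuity problems.
\newblock {\em Math. Models Methods Appl. Sci.}, 10(7):1073--1097, 2000.

\bibitem{bln}
A.~Braides.
\newblock {\em Approximation of Free-Discontinuity Problems}.
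\newblock Lecture Notes in Mathematics 1694. Springer, Berlin, 1998.

\bibitem{Bsurvey}
A.~Braides.
\newblock Non-local singular perturbations of non-convex functionals -- recent results.
\newblock arXiv:2601.08573, 2026.

\bibitem{BF}
A.~Braides and I.~Fonseca.
\newblock Asymptotic analysis of higher-order perturbations of the Perona--Malik functional.
\newblock {\em Adv. Calc. Var.}, to appear; arXiv:2602.21938, 2026.

\bibitem{BDS}
G.~C. Brusca, D.~Donati, and M.~Solci.
\newblock Higher-order singular perturbation models for phase transitions.
\newblock {\em SIAM J. Math. Anal.}, 57(3):3146--3170, 2025.

\bibitem{CCW}
A.~Carbery, M.~Christ, and J.~Wright.
\newblock Multidimensional van der Corput and sublevel set estimates.
\newblock {\em J. Amer. Math. Soc.}, 12(4):981--1015, 1999.

\bibitem{CFI}
S.~Conti, M.~Focardi, and F.~Iurlano.
\newblock Approximation of $SBV$ functions with possibly infinite jump set.
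\newblock {\em J. Funct. Anal.}, 288:110686, 2025.

\bibitem{Rogers}
K.~Rogers.
\newblock Sharp van der Corput estimates and minimal divided differences.
\newblock arXiv:math/0311013, 2003.

\bibitem{Solci}
M.~Solci.
\newblock Local interpolation techniques for higher-order singular perturbations of non-convex functionals: free-discontinuity problems.
\newblock arXiv:2402.10656, 2024.

\end{thebibliography}

\end{document}
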